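\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\oc}[2]{\mathopen{]}#1,#2\mathclose{]}}

\begin{document}

\title{\bf\Large Nonexistence of solutions in the superlinear indefinite case via capture into resonance: the Neumann and the Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the sign conditions on the weight do not guarantee a positive solution of $u''+a(x)g(u)=0$, even when $g(s)$ is asymptotic to a superlinear power. For any $1<q<p$ we exhibit an explicit odd function $g(s)=s^{p}+O(s^{q})$ and a continuous sign-changing weight with negative mean for which the Neumann (or the Dirichlet) problem has only the zero solution. The result is sharp: for $q=1$ a positive solution exists for every such weight. The proof is based on a resonance which captures all large solutions at once. For the Neumann problem we also give a counterexample with a $\mathcal{C}^{\infty}$ weight and a convex nonlinearity.
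\end{abstract}

\section{Introduction}\label{s1}

Let $g\colon\R^{+}\to\R^{+}$, where $\R^{+}:=[0,+\infty\mathclose{[}$, be a continuous function with
\begin{equation*}
g(0)=0,\qquad g(s)>0\quad\text{for } s>0,\leqno{(g_{1})}
\end{equation*}
and let $a\in L^{1}([0,T])$. We consider the problem
\begin{equation*}
\begin{cases}
\,u''+a(x)g(u)=0,\quad 0<x<T,\\
\,\mathscr{B}(u,u')=\underline{0},
\end{cases}\leqno{(\mathscr{P})}
\end{equation*}
where $\mathscr{B}$ stands for the Neumann, the Dirichlet or the periodic boundary conditions. A solution is \textit{positive} if $u>0$ on $\oo{0}{T}$.

Suppose that $a\not\equiv0$ and $g'>0$ on $\oo{0}{+\infty}$. Integrating the equation, before and after dividing it by $g(u)$, one sees that the Neumann and the periodic problems can have a positive solution only if
\begin{equation*}
a^{+}\not\equiv0,\qquad\int_{0}^{T}a(x)\,dx<0\leqno{(a_{*})}
\end{equation*}
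(cf.~\cite{BPT,FZ}). The basic question on \textit{superlinear indefinite} problems is whether these sign conditions are sufficient when $g$ is superlinear at zero and at infinity. Our starting point is the following answer of Feltrin and Zanolin \cite[Theorem~3.2]{FZ}. The corresponding Dirichlet result is in \cite{GHZ}.

\begin{theorem}[\cite{FZ}]\label{thFZ}
Let $g\in\mathcal{C}^{1}(\R^{+})$ satisfy $(g_{1})$, $g'(0)=0$ and $g(s)/s\to+\infty$ as $s\to+\infty$. Let $a$ satisfy $(a_{*})$, and suppose that $[0,T]$ splits into finitely many intervals on each of which $a\geq0$ or $a\leq0$. Then the Neumann and the periodic problems have a positive solution.
\end{theorem}

A restriction on the way in which the weight changes sign appears throughout the theory. Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN1} treat the elliptic Neumann problem with $g(s)/s^{p}\to\ell>0$, assuming that $\nabla a\neq0$ where $a$ changes sign. Conditions of the same nature are used in \cite{AL,DL,RTT}. Alama and Tarantello \cite{AT} work either with a ``thick'' zero set, which separates $\{a>0\}$ from $\{a<0\}$, or with an almost homogeneous nonlinearity, in the sense that
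\begin{equation}\label{AT}
|sg(s)-(p+1)G(s)|\leq C(1+s^{2}),\qquad G(s):=\int_{0}^{s}g.
\end{equation}
For the pure power no restriction on the zero set is needed \cite{AT,BCN2}. The theorems on infinitely many oscillating solutions \cite{Bu,PZ,TV} also concern weights with finitely many changes of sign.

These hypotheses serve to prove a priori bounds or the Palais--Smale condition, and one might expect them to be merely technical. As far as we know, it has remained undecided whether existence itself can fail without them, even for $g(s)\sim s^{p}$ and in dimension one. Our main result shows that it can.

\begin{theorem}\label{thA}
Let $1<q<p$ and let $g\in\mathcal{C}^{1}(\R)$ be any odd function satisfying $(g_{1})$ and
\begin{equation*}
g(s)=s^{p}+s^{q}\sin\bigl(\exp(e^{s})\bigr)\quad\text{for all large } s.
\end{equation*}
Let $\mathscr{B}$ be the Neumann or the Dirichlet boundary operator. Then there is a continuous weight $a\colon[0,T]\to\R$ satisfying $(a_{*})$ such that $u\equiv0$ is the only solution of $(\mathscr{P})$.
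\end{theorem}

Thus an explicit perturbation of $s^{p}$, of order arbitrarily close to one, can destroy the positive solutions and all the nodal ones as well. The next theorem shows that this is the worst that can happen. Its short proof uses known tools: the monotonicity trick \cite{St,Je,JT} for $(i)$, and condition \eqref{AT} for $(ii)$.

\begin{theorem}\label{thB}
Let $a\in L^{1}([0,T])$ satisfy $(a_{*})$. Let $g$ satisfy $(g_{1})$ and be of class $\mathcal{C}^{1}$ near zero, with $g'(0)=0$ and $g(s)/s^{p}\to1$ as $s\to+\infty$, for some $p>1$. For each of the three boundary conditions, the problem
\begin{equation*}
u''+\nu\,a(x)g(u)=0,\qquad\mathscr{B}(u,u')=\underline{0}\leqno{(\mathscr{P}_{\nu})}
\end{equation*}
has a positive solution
\begin{itemize}
\item[$(i)$] for almost every $\nu>0$;
\item[$(ii)$] for every $\nu>0$, if $g(s)=s^{p}+O(s)$ as $s\to+\infty$.
\end{itemize}
\end{theorem}

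By Theorem~\ref{thA}, the word ``almost'' cannot be removed from $(i)$, and the exponent $2$ in \eqref{AT} cannot be increased. Together, the two theorems give the exact range of validity of the sign conditions.

\begin{corollary}\label{cor1}
Let $1\leq q<p$ and consider the Neumann or the Dirichlet problem. The following statement is true if and only if $q=1$: problem $(\mathscr{P})$ has a positive solution for every continuous $a$ satisfying $(a_{*})$ and every $g\in\mathcal{C}^{1}(\R^{+})$ satisfying $(g_{1})$, $g'(0)=0$ and $g(s)=s^{p}+O(s^{q})$ at infinity.
\end{corollary}

If the growth of $g$ is left free, then neither the smoothness of $a$ nor the convexity of $g$ restores existence.

\begin{theorem}\label{thC}
There exist $a\in\mathcal{C}^{\infty}([0,T])$ satisfying $(a_{*})$ and $g\in\mathcal{C}^{\infty}(\R^{+})$, with $g(s)=s^{2}$ near zero and $g''\geq2$, such that the Neumann problem $(\mathscr{P})$ has no positive solution.
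\end{theorem}

The idea behind Theorem~\ref{thA} is the following. For a suitable power-like weight $a_{0}>0$, the solutions of $u''+a_{0}(x)u^{p}=0$ which satisfy the left boundary condition have an envelope $u=S(x)$, with $S(0^{+})=+\infty$. Each of them touches the envelope and then falls to zero; this fall is what produces a solution of the boundary value problem. We add to $a_{0}$ an oscillation which resonates with that of $g$ along the envelope. It creates a narrow potential well which travels along $S$ and slowly widens. If the phase is tuned correctly, every large solution is caught in the well when it touches the envelope, and none of them falls.

Capture into resonance and the averaging transformations that we use are classical in perturbation theory (see \cite[Chapter~6]{AKN} and \cite{Ka}). In that theory one usually captures a small fraction of the initial data. Here a whole unbounded curve of data has to be captured, without exception and over infinitely many scales, and we prove all the required estimates.

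\medskip

The paper is organized as follows. In Section~\ref{section2} we define the weight and state the capture result (Theorem~\ref{thcap}). In Section~\ref{section3} we prove it and deduce Theorem~\ref{thA}. Section~\ref{section4} contains the proofs of Theorems~\ref{thB} and~\ref{thC} and an application to radial solutions. Section~\ref{section5} lists what is left open. An estimate of oscillatory integrals is proved in the Appendix.

We write $a^{\pm}=\max\{\pm a,0\}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{General setting}\label{section2}

In this section and in the next one, $p$, $q$ and $g$ are as in Theorem~\ref{thA} and $\kappa\geq0$ is fixed. We study the solutions with $u'(0)=\kappa u(0)$. We set
\begin{equation*}
\psi(s):=\exp(e^{s}),\qquad\beta:=\frac{3}{q-1},\qquad\alpha:=\beta(p-1)-2>1,\qquad\delta:=\frac1{100}.
\end{equation*}

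\subsection{Basic facts about two autonomous equations}

The solution of $z''+\xi^{\alpha}z^{p}=0$, $z(0)=1$, $z'(0)=0$, decreases and, by concavity, reaches zero. Before this happens, $\xi^{\beta}z(\xi)$ has a first positive critical point $\xi_{*}$. Replacing $z$ by $z(\xi_{*}\xi)/z(\xi_{*})$, we obtain $\lambda>0$ and a positive solution of $z''+\lambda\xi^{\alpha}z^{p}=0$ on $[0,1]$ with $z'(0)=0$ and $z(0)>z(1)=1$. The function $W(t):=e^{\beta t}z(e^{t})$, $t\leq0$, solves
\begin{equation*}
\ddot W=F(W,\dot W),\qquad F(w,v):=(2\beta+1)v-\beta(\beta+1)w-\lambda w^{p},
\end{equation*}
with $W(0)=1$, $\dot W(0)=0$ and $\dot W>0$ for $t<0$. We put $f:=-F(1,0)>0$.

The field $(v,F)$ is transversal to $\{v=0\}$ at $(1,0)$. Hence, near this point, it has a smooth first integral $I(w,v)$ with $I(w,0)=w$. In particular $I(W,\dot W)=1$. From $vI_{w}+FI_{v}=0$ we see that $I_{v}/v$ is smooth and that
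\begin{equation}\label{Taylor}
I(1+y,v)=1+y+\frac{v^{2}}{2f}+\frac{(2\beta+1)v^{3}}{3f^{2}}+O(|y|v^{2}+v^{4}).
\end{equation}

The second equation is the tilted pendulum $Z''+V'(Z)=0$, where
\begin{equation*}
V(Z):=f\,(Z-2\cos Z).
\end{equation*}
The potential has a nondegenerate local maximum at $Z_{*}:=-5\pi/6$ and a local minimum at $-\pi/6$. Let $E_{*}:=V(Z_{*})$, and let $Z^{*}$ be the point to the right of $-\pi/6$ where $V=E_{*}$. Then $V'(Z^{*})>0$, and $V(Z)<E_{*}$ for all $Z<Z^{*}$ with $Z\neq Z_{*}$. Put
\begin{equation*}
\Pi(Z):=\sqrt{2(E_{*}-V(Z))},\qquad Q(Z):=\sqrt{2(E_{*}-fZ)}.
\end{equation*}
As $Z\to-\infty$ we have $\Pi=Q+2f\cos Z/Q+O(Q^{-3})$, and moreover $(Q^{3}/3f)'=-Q$. Therefore the limit
\begin{equation}\label{j}
j:=\lim_{Z\to-\infty}\biggl(\int_{Z}^{-\pi/2}\Pi-\frac{Q(Z)^{3}}{3f}\biggr)
\end{equation}
exists and is finite.

\subsection{The weight and the capture theorem}

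For small $x>0$ we use the variable $t:=\log\bigl(x/(1+\kappa x)\bigr)$, and a dot denotes $d/dt$. We define
\begin{gather*}
r:=\dot x=x(1+\kappa x),\qquad S:=(1+\kappa x)e^{-\beta t},\qquad b:=-\dot S/S=\beta-\kappa x,\\
k:=S\psi'(S),\qquad L:=-\dot k/k=b\,(1+S+Se^{S}),\\
\gamma:=\Bigl(\frac32L-2\beta-1\Bigr)k^{-1/2},\qquad\theta:=-\frac{E_{*}+j\gamma}{f},\qquad\varphi:=\psi(S)+\theta.
\end{gather*}
We only consider values of $t$ so negative that $\beta/2\leq b\leq\beta$ and $\gamma\geq k^{-1/2}$. Near $x=0$, the weight is
\begin{equation}\label{weight}
a:=a_{0}+a_{1}\cos\varphi,\qquad a_{0}:=\lambda r^{-2}S^{1-p},\qquad a_{1}:=4fr^{-2}S^{1-q}.
\end{equation}
Up to smooth positive factors, $a_{0}$ is $x^{\alpha}$ and $a_{1}$ is $x$. Hence $a_{0}$ and $a_{1}$ are of class $\mathcal{C}^{1}$ up to $x=0$. The weight $a$ is continuous, with $a(0)=0$, and it changes sign in every right neighborhood of $0$.

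If $u=Sw$, a direct computation gives $u''=Sr^{-2}\bigl(\ddot w-(2\beta+1)\dot w+\beta(\beta+1)w\bigr)$. Therefore, for each $\tau$, the function
\begin{equation*}
u_{0}:=S(t)W(t-\tau)\qquad(t\leq\tau)
\end{equation*}
solves $u_{0}''+a_{0}u_{0}^{p}=0$, with $u_{0}(0)=d_{\tau}:=z(0)e^{-\beta\tau}$ and $u_{0}'(0)=\kappa d_{\tau}$. It touches $S$ at $t=\tau$. Moreover, as long as $u$ is large, the equation $u''+a(x)g(u)=0$ reads
\begin{equation}\label{eqw}
\ddot w=F(w,\dot w)-P,
\end{equation}
where
\begin{equation}\label{P}
P:=4fS^{p-q}w^{p}\cos\varphi+\lambda S^{q-p}w^{q}\sin\psi(u)+4fw^{q}\cos\varphi\,\sin\psi(u).
\end{equation}

\begin{theorem}\label{thcap}
There exist $t_{*}\in\R$ and $C>0$ such that, for every $\tau\leq t_{*}$, the solution of
\begin{equation*}
u''+a(x)g(u)=0,\qquad u(0)=d_{\tau},\quad u'(0)=\kappa d_{\tau},
\end{equation*}
exists up to $t=t_{*}$, and $w=u/S$ satisfies
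\begin{equation*}
w(t)\geq\tfrac12W\bigl(\min\{t-\tau,0\}\bigr),\qquad|w(t)|+|\dot w(t)|\leq C,\qquad\forall\,t\leq t_{*}.
\end{equation*}
\end{theorem}

\section{Superlinear problems with only the trivial solution}\label{section3}

We fix $\tau\leq t_{*}$ and the corresponding solution $u$, and we write
\begin{equation*}
\sigma:=S(\tau),\quad K:=k(\tau),\quad h:=\tau-t,\quad v:=\dot w,\quad y:=w-1.
\end{equation*}
All constants are independent of $\tau$ and $t_{*}$. The symbol $o(\cdot)$ refers to $t_{*}\to-\infty$ and is uniform in $\tau\leq t_{*}$. Note that $\log K\sim e^{\sigma}$, and that $\sigma e^{\beta h/2}\leq S(t)\leq\sigma e^{\beta h}$ for $h\geq0$. For fixed $c,n>0$ and large $s$ we have
\begin{equation}\label{growth}
\psi'((1+c)s)\geq(s\psi'(s))^{n},\qquad\psi''(s)/\psi'(s)=1+e^{s}\leq\psi'(s)^{1/2}.
\end{equation}

We have $W(-h)=1-fh^{2}/2+O(h^{3})$ and $\dot W(-h)=fh+O(h^{2})$. So we can fix $h_{0}>0$ such that, for $0<h\leq h_{0}$, every point $(w,v)$ with
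\begin{equation}\label{boot}
|w-W(-h)|+h\,|v-\dot W(-h)|\leq fh^{2}/10
\end{equation}
lies in a fixed compact subset of the domain of $I$ and satisfies
\begin{equation}\label{sizes}
\frac{fh}{2}\leq v\leq2fh,\quad\frac{fh^{2}}{4}\leq-y\leq fh^{2},\quad we^{\beta h/2}\geq1+\frac{\beta h}{4},\quad\frac{\beta w}{2}-v\geq\frac{\beta}{4}.
\end{equation}
Let $t_{1}:=\tau-h_{0}$ and let $x_{1}$ be the corresponding value of $x$. We follow the solution through three consecutive ranges.

\subsection{Far from the envelope}

\begin{lemma}\label{lem1}
On $[0,x_{1}]$ we have $|u-u_{0}|+|u'-u_{0}'|\leq K^{-3}$.
\end{lemma}

\begin{proof}
The function $u_{0}$ is concave, with $u_{0}(0)=(z(0)+o(1))\sigma$ and $u_{0}(x_{1})\geq(1+\beta h_{0}/4)\sigma$. Also, $u_{0}/S\leq W(-h_{0})<1$ on $\oc{0}{x_{1}}$. Consider an interval $[0,\bar x]\subseteq[0,x_{1}]$ on which the stated inequality holds. There
\begin{equation*}
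(1+c)\sigma\leq u\leq\min\{C\sigma,(1-c)S\},\qquad|u'|+|u''|\leq C\sigma^{p},\qquad a_{0}u_{0}^{p-1}\leq Cx_{1}^{-2},
\end{equation*}
and $u''+a_{0}u^{p}=-R_{0}-R_{1}$, where $R_{0}:=a_{0}u^{q}\sin\psi(u)$ and $R_{1}:=a_{1}g(u)\cos\varphi$. We claim that $\int_{0}^{x}R_{i}=o(K^{-3})$ uniformly on $[0,\bar x]$, for $i=0,1$.

The set where $|u_{0}'|\leq2K^{-3}$ is an interval. Since $|R_{0}|\leq C\sigma^{q-p}|u_{0}''|$, it contributes at most $C\sigma^{q-p}K^{-3}$ to the integral of $R_{0}$. On the remaining intervals (at most two) we have $|u'|\geq K^{-3}$, and we integrate by parts with $B:=a_{0}u^{q}/(\psi'(u)u')$. By \eqref{growth},
\begin{equation*}
|B|+|B'|\leq\sigma^{C}K^{6}\psi'(u)^{-1/2}=o(K^{-3}).
\end{equation*}

For $R_{1}$ we integrate by parts with $B:=a_{1}g(u)/\varphi'$, where $\varphi'=d\varphi/dx$. We have $|\varphi'|\geq k$ and $|\varphi''|\leq k^{3/2}$. Since $u\leq(1-c)S$, we also have $|g(u)|+|g'(u)u'|\leq k^{1/4}$. Hence $|B|+|B'|\leq Ck(t_{1})^{-1/4}=o(K^{-3})$, again by \eqref{growth}. This proves the claim.

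The difference $e:=u-u_{0}$ has zero initial data, and therefore
\begin{equation*}
|e'(x)|\leq o(K^{-3})+Cx_{1}^{-2}\int_{0}^{x}|e|\leq o(K^{-3})+Cx_{1}^{-1}\int_{0}^{x}|e'|.
\end{equation*}
Gronwall's inequality gives $|e|+|e'|=o(K^{-3})$ on $[0,\bar x]$. By continuation, we can take $\bar x=x_{1}$.
\end{proof}

In particular, $|w-W(-h)|+|v-\dot W(-h)|\leq CK^{-3}$ for all $t\leq t_{1}$.

\subsection{Approaching the envelope}\label{approach}

In this subsection $K^{-1/2+\delta}\leq h\leq h_{0}$, and $A\lesssim B$ means $|A|\leq C(\log K)^{C}B$. Since $S\leq C\sigma$, we have $e^{S}\lesssim1$. Let
\begin{equation*}
\rho(t,w):=\psi'(Sw)/\psi'(S).
\end{equation*}
For $1/2\leq w\leq1$ we have $0<\rho\leq1$, and the derivatives of $\log\rho$ and $\log k$ of any fixed positive order are $\lesssim1$.

For $m=(m_{1},m_{2})\in\mathbb{Z}^{2}$ we put $e_{m}:=\exp\bigl(i(m_{1}\psi(u)+m_{2}\psi(S))\bigr)$. Then $\dot e_{m}=i\Omega_{m}e_{m}$, where
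\begin{equation*}
\Omega_{m}(t,w,v):=-k\bigl(m_{1}\rho\,(bw-v)+m_{2}b\bigr).
\end{equation*}
Including the factors $e^{\pm i\theta}$ in the coefficients, we write \eqref{P} as
\begin{equation*}
P=\sum_{m\in\mathcal{M}}P_{m}(t,w)\,e_{m},\qquad\mathcal{M}:=\{-1,0,1\}^{2}\setminus\{(0,0)\}.
\end{equation*}
The $P_{m}$ and their derivatives are $\lesssim1$. In particular $\dot v\lesssim1$. The \textit{resonant} indices $\pm m^{*}$, with $m^{*}:=(1,-1)$, contribute to $P$ the term
\begin{equation*}
2fw^{q}\sin\Theta,\qquad\Theta:=\psi(u)-\varphi.
\end{equation*}
We set $\mathcal{M}':=\mathcal{M}\setminus\{\pm m^{*}\}$.

When \eqref{boot} holds, \eqref{sizes} gives $u\geq\sigma$ and hence
\begin{equation}\label{freq}
k\rho=S\psi'(u)\geq K,\qquad\frac{\beta}{4}\leq bw-v<b,\qquad\Omega_{m^{*}}=k\bigl(b(1-\rho w)+\rho v\bigr)\geq kv.
\end{equation}
The following estimate is proved in the Appendix.

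\begin{lemma}\label{osc}
Suppose that \eqref{boot} holds on $[t_{1},t]$, and let $B$ be a $\mathcal{C}^{1}$ function on this interval with $B\lesssim1$ and $\dot B\lesssim1/h$. For every $l\in\{-2,\ldots,2\}^{2}\setminus\{(0,0)\}$ we have $\int_{t_{1}}^{t}Be_{l}=o(K^{-1/2})$. If $l\neq\pm(2,-1)$, the integral is $\lesssim1/(Kh)$.
\end{lemma}

\begin{lemma}\label{lem2}
For $K^{-1/2+\delta}\leq h\leq h_{0}$ the solution satisfies \eqref{boot} and
\begin{equation}\label{inv}
I(w,v)+\sum_{m\in\mathcal{M}}c_{m}e_{m}=1+o(K^{-3/2}),\qquad\text{where } c_{m}:=\frac{I_{v}P_{m}}{i\Omega_{m}}.
\end{equation}
\end{lemma}

\begin{proof}
As long as \eqref{boot} holds, Lemma~\ref{osc} gives $\int_{t_{1}}^{t}P\lesssim1/(Kh)$. By \eqref{eqw}, Lemma~\ref{lem1} and Gronwall's inequality, $v-\dot W(-h)\lesssim1/(Kh)$. An integration then gives $w-W(-h)\lesssim1/K$. The left-hand side of \eqref{boot} is thus $\lesssim1/K$, which is $o(h^{2})$. So \eqref{boot} persists in the whole range.

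Let $D:=\partial_{t}+v\partial_{w}+F\partial_{v}$, so that $d/dt=D-P\partial_{v}$ on functions of $(t,w,v)$. Since $\dot I=-I_{v}P$, we have
\begin{equation}\label{second}
\frac{d}{dt}\Bigl(I+\sum_{m}c_{m}e_{m}\Bigr)=\sum_{m}(Dc_{m})\,e_{m}-\sum_{m,n}P_{n}\,(\partial_{v}c_{m})\,e_{m+n}.
\end{equation}
The terms with $m+n=0$ cancel, because $P_{-m}P_{m}\,\partial_{v}(I_{v}/i\Omega_{m})$ changes sign when $m$ is replaced by $-m$. We claim that, along the solution, the functions $K\,Dc_{m}$ and $K\,\partial_{v}c_{m}$ satisfy the hypotheses on $B$ in Lemma~\ref{osc}.

Let $m\in\mathcal{M}'$. By \eqref{freq}, $|\Omega_{m}|$ is comparable to $k\rho$ if $m_{2}=0$, and to $k$ otherwise. In both cases $|\Omega_{m}|\geq cK$ and the partial derivatives of $\Omega_{m}$ are $\lesssim|\Omega_{m}|$. Hence the partial derivatives of $Kc_{m}$ up to order two are $\lesssim1$, which suffices.

Let $m=\pm m^{*}$. Since $\rho(t,1)=1$, we can write $b(1-\rho w)=y\,\omega(t,w)$, where $\omega$ and its derivatives are $\lesssim1$. With $\zeta:=y/v$, we have $\Omega_{m^{*}}=kv(\rho+\omega\zeta)$, and $\rho+\omega\zeta\geq1$ by \eqref{freq}. As $I_{v}/v$ is smooth, it follows that $Kc_{m}=H(t,w,v,\zeta)$, where the partial derivatives of $H$ up to order two are $\lesssim1$ along the solution. Now
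\begin{equation*}
D\zeta=1-F\,\frac{y}{v^{2}},\qquad\partial_{v}\zeta=-\frac{y}{v^{2}},
\end{equation*}
and \eqref{sizes} gives $|y|/v^{2}\leq C$, $\dot\zeta\lesssim1$ and $\frac{d}{dt}(y/v^{2})\lesssim1/h$. The claim follows.

By Lemma~\ref{osc}, the integral of \eqref{second} over $[t_{1},t]$ is $o(K^{-3/2})$. At $t_{1}$ we have $I=1+O(K^{-3})$ by Lemma~\ref{lem1}. At the same time $c_{m}\lesssim1/\psi'(u)=O(K^{-4})$, because $u\geq(1+c)\sigma$. This proves \eqref{inv}.
\end{proof}

\subsection{Capture}

We now work in the region
\begin{equation*}
\mathcal{N}:=\bigl\{(t,y,v)\colon|y|\leq k^{-1+3\delta},\ |v|\leq k^{-1/2+2\delta}\bigr\},
\end{equation*}
where $k=k(t)$, and $\lesssim$ now allows powers of $\log k$. In $\mathcal{N}$ we have $\rho=1+o(1)$, so $|\Omega_{m}|$ is comparable to $k$ for $m\in\mathcal{M}'$. We define
\begin{equation*}
\tilde y:=y-\sum_{m\in\mathcal{M}'}\frac{P_{m}e_{m}}{\Omega_{m}^{2}},\qquad\tilde v:=\frac{d\tilde y}{dt},\qquad Z:=k\tilde y-\theta,\qquad E:=\frac12Z'^{2}+V(Z).
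\end{equation*}
On $Z$ and $E$, a prime denotes the derivative with respect to the fast time $\vartheta$, defined by $d\vartheta=k^{1/2}dt$.

\begin{lemma}\label{lem3}
As long as the solution is in $\mathcal{N}$, we have
\begin{gather}
\tilde y-y\lesssim k^{-2},\qquad\tilde v-v-\sum_{m\in\mathcal{M}'}\frac{P_{m}e_{m}}{i\Omega_{m}}\lesssim k^{-2},\label{tilde}\\
\Theta=Z+O(k^{-1+7\delta}),\qquad Z'=k^{1/2}\tilde v-Lk^{1/2}\tilde y+O(k^{-1+\delta}),\label{ZZ}\\
Z''+\gamma Z'+V'(Z)=O(k^{-1+7\delta}).\label{pend}
\end{gather}
In particular,
\begin{equation}\label{energy}
E'=-\gamma Z'^{2}+O(k^{-1+7\delta}|Z'|).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_{m}:=P_{m}/\Omega_{m}^{2}$. Since $\dot v\lesssim1$ and $\ddot v\lesssim k$, we have $A_{m}\lesssim k^{-2}$, $\dot A_{m}\lesssim k^{-2}$, $\ddot A_{m}\lesssim k^{-1}$ and $\dot\Omega_{m}\lesssim k$. This gives \eqref{tilde}. In the second derivative of $\tilde y$ the nonresonant part of $P$ cancels, and we obtain
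\begin{equation*}
\dot{\tilde v}-F(w,v)+2fw^{q}\sin\Theta\lesssim k^{-1}.
\end{equation*}
Taylor's formula gives $\psi(S+Sy)-\psi(S)-ky\lesssim ky^{2}$, whence the first relation in \eqref{ZZ}. Therefore
\begin{equation*}
\dot{\tilde v}=-V'(Z)+(2\beta+1)\tilde v+O(k^{-1+7\delta}).
\end{equation*}
Next, $Z'=k^{1/2}\tilde v-Lk^{1/2}\tilde y-k^{-1/2}\dot\theta$, with $\dot\theta,\ddot\theta\lesssim k^{-1/2}$. This gives the second relation in \eqref{ZZ} and
\begin{equation*}
Z''=\dot{\tilde v}-\tfrac32L\tilde v+O(k^{-1+4\delta}),\qquad\tilde v=k^{-1/2}Z'+O(k^{-1+4\delta}).
\end{equation*}
Now \eqref{pend} follows from the definition of $\gamma$.
\end{proof}

The damping $\gamma$ is positive but very small. The next lemma shows that the solution arrives with just enough energy to pass over $Z_{*}$, and has too little left to come back. This is where the choice of $\theta$ is used.

\begin{lemma}\label{lem4}
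There is a time $t_{3}=\tau+o(1)$ at which $Z=-\pi/6$ and $E\leq E_{*}-c\gamma$. Between the range of Lemma~\ref{lem2} and $t_{3}$, the solution stays in $\mathcal{N}$.
\end{lemma}

\begin{proof}
\textit{The initial energy.} For $K^{-1/2+\delta}\leq h\leq2K^{-1/2+\delta}$ we have $k=K(1+o(1))$, and the solution is in $\mathcal{N}$ by \eqref{sizes}. In this range $\dot\Theta\geq cK^{1/2+\delta}$ by \eqref{freq}, so it contains a time $t_{2}$ at which $\cos\Theta=0$. Let $Z_{2}:=Z(t_{2})$ and $\gamma_{2}:=\gamma(t_{2})$. Then $-Z_{2}$ is comparable to $K^{2\delta}$.

The two resonant terms in \eqref{inv} add up to $-2fw^{q}I_{v}\cos\Theta/\Omega_{m^{*}}$, which vanishes at $t_{2}$. By \eqref{tilde}, the other terms add up to $I_{v}(\tilde v-v)+O(K^{-2+\delta})$. Hence
\begin{equation*}
I(1+\tilde y,\tilde v)=1+o(K^{-3/2})\quad\text{at } t_{2}.
\end{equation*}
Let $Y:=k\tilde y=Z_{2}+\theta$ and $U:=k^{1/2}\tilde v$, evaluated at $t_{2}$. The number $U$ is positive and comparable to $K^{\delta}$. By \eqref{Taylor},
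\begin{equation}\label{match}
fY+\frac{U^{2}}{2}+\frac{2\beta+1}{3f}\,k^{-1/2}U^{3}=o(K^{-1/2}).
\end{equation}
In particular $Y=-U^{2}/(2f)+O(K^{-1/2+3\delta})$. This has two consequences. First, $U^{3}=Q(Z_{2})^{3}+o(1)$. Second, by \eqref{ZZ}, $Z'>0$ and
\begin{equation*}
\frac{Z'^{2}}{2}=\frac{U^{2}}{2}-Lk^{-1/2}YU+O(K^{-1+5\delta})=\frac{U^{2}}{2}+\frac{L}{2f}\,k^{-1/2}U^{3}+O(K^{-1+5\delta}).
\end{equation*}
Together with \eqref{match}, this yields $Z'^{2}/2+fY=\gamma_{2}U^{3}/(3f)+o(\gamma_{2})$. We also have $\cos Z_{2}=O(K^{-1+7\delta})$ and $-f\theta=E_{*}+j\gamma_{2}$. Using \eqref{j}, we conclude that
\begin{equation}\label{E2}
E(t_{2})=E_{*}+\gamma_{2}\Bigl(j+\frac{Q(Z_{2})^{3}}{3f}+o(1)\Bigr)=E_{*}+\gamma_{2}\Bigl(\int_{Z_{2}}^{-\pi/2}\Pi+o(1)\Bigr).
\end{equation}

\smallskip
\noindent\textit{The passage over $Z_{*}$.} Set $\vartheta=0$ at $t_{2}$. Consider the maximal interval starting at $t_{2}$ on which $\vartheta<K^{2\delta}$, $Z'>0$, $Z<-\pi/6$ and the solution is in $\mathcal{N}$. On this interval
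\begin{equation*}
k=K(1+o(1)),\qquad\gamma=\gamma_{2}\bigl(1+O(K^{-1/2+3\delta})\bigr),\qquad Z'\leq CK^{2\delta},
\end{equation*}
and \eqref{energy} gives $dE/dZ=-\gamma Z'+O(K^{-1+7\delta})$.

Since $Z$ varies by at most $CK^{2\delta}$, a first integration gives $|E-E_{*}|\leq K^{-1/2+5\delta}$. Hence
\begin{equation*}
|Z'-\Pi(Z)|\leq\sqrt{2|E-E_{*}|}\leq2K^{-1/4+3\delta}.
\end{equation*}
Integrating again and using \eqref{E2}, we obtain, uniformly on the interval,
\begin{equation}\label{EZ}
E=E_{*}+\gamma_{2}\Bigl(\int_{Z}^{-\pi/2}\Pi+o(1)\Bigr).
\end{equation}
Thus $Z'^{2}\geq\Pi(Z)^{2}+c\gamma_{2}$ for $Z\leq-2\pi/3$, while $Z'\geq c$ for $-2\pi/3\leq Z\leq-\pi/6$. So $Z'$ does not tend to zero, and the elapsed fast time is at most
\begin{equation*}
C+\int_{Z_{2}}^{-2\pi/3}\frac{dZ}{\sqrt{\Pi(Z)^{2}+c\gamma_{2}}}\leq C(K^{\delta}+\log K)<K^{2\delta}.
\end{equation*}
Moreover $|Z|\leq CK^{2\delta}$ and $Z'\leq CK^{\delta}$. By \eqref{tilde} and \eqref{ZZ}, the solution therefore stays away from $\partial\mathcal{N}$. Hence the interval ends at a time $t_{3}$ with $Z=-\pi/6$. At that time the integral in \eqref{EZ} is a negative constant.
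\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcap}]
Up to the time $t_{3}$, the assertions follow from Lemmas~\ref{lem1}, \ref{lem2} and~\ref{lem4}. If $t_{3}<t_{*}$, we claim that
\begin{equation}\label{trap}
Z_{*}<Z<Z^{*}\quad\text{and}\quad E<E_{*}-k^{-3/4}\qquad\text{on }[t_{3},t_{*}].
\end{equation}
This holds at $t_{3}$. As long as it holds, $Z$ and $Z'$ are bounded, so the solution stays away from $\partial\mathcal{N}$. It is thus enough to exclude a first time $t_{4}\leq t_{*}$ at which $E=E_{*}-k^{-3/4}$.

Suppose that $t_{4}$ exists and let $\bar k:=k(t_{4})$. Since $\bar k\geq k(t_{*})$, this number is large. Let $\mathcal{J}$ be the part of $[t_{3},t_{4}]$ within fast time $\bar k^{\delta}$ of $t_{4}$. On $\mathcal{J}$ we have $k=\bar k(1+o(1))$ and, by \eqref{energy}, $E'\leq C\bar k^{-1+7\delta}$. Hence $E\geq E_{*}-2\bar k^{-3/4}$ on $\mathcal{J}$. By Lemma~\ref{lem4} it follows that $t_{3}\notin\mathcal{J}$, so $\mathcal{J}$ has fast length $\bar k^{\delta}$.

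Integrating \eqref{energy} and using $\gamma\geq k^{-1/2}$, we find $\int_{\mathcal{J}}Z'^{2}\,d\vartheta\leq C\bar k^{-1/4}$. Since $Z''$ is bounded, $Z'=o(1)$ uniformly on $\mathcal{J}$. Then $V(Z)=E_{*}+o(1)$, so $Z$ stays within $o(1)$ of $Z^{*}$ or within $o(1)$ of $Z_{*}$.

In the first case $Z''=-V'(Z^{*})+o(1)$ on $\mathcal{J}$, which contradicts $Z'=o(1)$. In the second case put $\eta:=Z-Z_{*}>0$. From
\begin{equation*}
\tfrac12\eta'^{2}+k^{-3/4}\leq E_{*}-V(Z)\leq C\eta^{2}
\end{equation*}
we get $\eta\geq c\bar k^{-3/8}$ and $|\eta'|\leq C\eta$. Since $V''(Z_{*})<0$, equation \eqref{pend} then gives $\eta''\geq c^{2}\eta$ on $\mathcal{J}$. By comparison, $\eta\leq1/\cosh(c\bar k^{\delta}/2)$ at the midpoint of $\mathcal{J}$. This contradicts $\eta\geq c\bar k^{-3/8}$.

Hence \eqref{trap} holds. The solution remains in $\mathcal{N}$ up to $t_{*}$, and the theorem is proved.
\end{proof}

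\subsection{Proof of the main result}

\begin{proposition}\label{prop}
For every $\kappa\geq0$ and $T>0$ there is a continuous weight $a$ on $[0,T]$, satisfying $(a_{*})$ and $a(0)=0$, with the following property. If $u$ solves $u''+a(x)g(u)=0$ on $[0,T]$, with $u(0)>0$ and $u'(0)=\kappa u(0)$, then $u>0$ on $[0,T]$ and $u'(T)>0$.
\end{proposition}

\begin{proof}
Near $0$ we take the weight \eqref{weight}. Let $d:=u(0)$ and $d_{*}:=d_{t_{*}}$. Where $u>0$, the function $X:=u'/g(u)$ satisfies
\begin{equation}\label{ric}
X'=-a(x)-g'(u)X^{2}.
\end{equation}
The functions $g(s)/s$ and $g'(s)$ are bounded on $\oc{0}{2d_{*}}$, and $X(0)\geq0$. So there is $\hat x>0$ such that, for all $d\in\oc{0}{d_{*}}$, we have $0<u\leq2d_{*}$ and $X\geq-1$ on $[0,\hat x]$.

Choose a zero $x_{0}>0$ of $a$ with $x_{0}<\min\{\hat x,T,x(t_{*})\}$. By Theorem~\ref{thcap}, the solutions with $d\geq d_{*}$ are positive on $[0,x_{0}]$, and their states $(u(x_{0}),u'(x_{0}))$ lie in a fixed compact subset of $\{u>0\}$. Hence there is $C_{0}$ such that
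\begin{equation*}
0<u(x_{0})\leq C_{0},\qquad X(x_{0})\geq-C_{0},\qquad\text{for every } d>0.
\end{equation*}
On $[x_{0},T]$ we define $a(x):=-M(x-x_{0})$, with $M$ to be chosen.

Let $|g'|\leq C_{1}$ on $[0,C_{0}]$, and fix $0<\varepsilon<T-x_{0}$ with $C_{1}(C_{0}+1)^{2}\varepsilon<1$. Suppose that $X(x_{0})<0$. As long as $-C_{0}-1\leq X<0$ and $x\leq x_{0}+\varepsilon$, the solution decreases and remains positive, because $u'\geq-(C_{0}+1)C_{1}u$. Moreover, by \eqref{ric},
\begin{equation*}
X(x)>-C_{0}-1+\tfrac12M(x-x_{0})^{2}.
\end{equation*}
If $M\varepsilon^{2}>2(C_{0}+1)$, then $X$ reaches zero before $x_{0}+\varepsilon$.

So in every case there is a point of $[x_{0},x_{0}+\varepsilon]$ where $u'\geq0$, and $u>0$ up to that point. From there on $u''>0$, and the conclusion follows. For $M$ large we also have $\int_{0}^{T}a<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
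Since $g$ is odd and of class $\mathcal{C}^{1}$, it suffices to exclude solutions with $u(0)>0$ in the Neumann case, and with $u'(0)>0$ in the Dirichlet case. For the Neumann problem we apply Proposition~\ref{prop} with $\kappa=0$. For the Dirichlet problem we set $a=0$ on $[0,T/2]$. Then $u(T/2)>0$ and $u'(T/2)=(2/T)\,u(T/2)$, and we apply Proposition~\ref{prop} on $[T/2,T]$ with $\kappa=2/T$.
\end{proof}

\begin{remark}
In the Neumann case, the weight is real analytic on $\oc{0}{x_{0}}$ and affine on $[x_{0},T]$. Its zeros therefore accumulate only at $x=0$. A single such point is enough to invalidate Theorem~\ref{thFZ}.\hfill$\lhd$
\end{remark}

\section{Further results and applications}\label{section4}

The notation of the previous two sections is not used here.

\subsection{Existence for arbitrary weights}

We use the following special case of the theorem of Jeanjean and Toland \cite{JT} (see also \cite{Je}). Let $J_{\mu}=\mu B-\Psi$, with $\mu$ in a compact interval, where $B\geq0$ and $\Psi$ are $\mathcal{C}^{1}$ functionals on a Banach space. Suppose that all the $J_{\mu}$ have a mountain pass geometry with the same endpoints. Suppose also that a sequence $(u_{n})$ is bounded whenever $B(u_{n})$ and $J_{\mu_{n}}(u_{n})$ are bounded above, for some $\mu_{n}$ in the interval. Then, for almost every $\mu$, there is a bounded Palais--Smale sequence for $J_{\mu}$ at the mountain pass level.

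\begin{proof}[Proof of Theorem~\ref{thB}]
Set $g=0$ on the negative axis and $\mu=1/\nu$. On $H^{1}$, on its periodic subspace or on $H^{1}_{0}$, according to the boundary conditions, let
\begin{equation*}
J_{\mu}(u):=\mu B(u)-\int_{0}^{T}aG(u),\qquad B(u):=\frac12\int_{0}^{T}\bigl(u'^{2}+(u^{-})^{2}\bigr).
\end{equation*}
Testing with $u^{-}$ shows that critical points are non-negative. The nontrivial ones are positive solutions of $(\mathscr{P}_{\nu})$, since $g(s)/s$ is bounded near zero. Bounded Palais--Smale sequences have convergent subsequences, by the compact embedding into $\mathcal{C}([0,T])$.

Let $\bar a<0$ be the mean of $a$, and let $A(x):=\int_{0}^{x}(a-\bar a)$. Then
\begin{equation*}
\int_{0}^{T}aG(u)=\bar a\int_{0}^{T}G(u)-\int_{0}^{T}A\,g(u)u'.
\end{equation*}
As $s\to0^{+}$ we have $g(s)^{2}=2\int_{0}^{s}gg'=o(G(s))$. Let $\mu$ vary in a compact subset of $\oo{0}{+\infty}$. By Young's inequality there is $r>0$ such that
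\begin{equation*}
J_{\mu}(u)\geq\frac{\mu}{2}B(u)+\frac{|\bar a|}{2}\int_{0}^{T}G(u)\qquad\text{for }\|u\|_{\infty}\leq r.
\end{equation*}
The right-hand side has a positive lower bound on $\|u\|_{\infty}=r$. Approximating the characteristic function of $\{a>0\}$, we find $e\in H^{1}_{0}$ with $e\geq0$ and $\int ae^{p+1}>0$. Then $J_{\mu}(Re)\to-\infty$ as $R\to+\infty$. This is the mountain pass geometry.

\smallskip
\noindent$(i)$. Suppose that $B(u_{n})$ is bounded and $\|u_{n}\|\to\infty$. Then $u_{n}=R_{n}+O(1)$ uniformly, for some constants $R_{n}\to+\infty$. By $(a_{*})$ we get $J_{\mu_{n}}(u_{n})\to+\infty$. So the theorem quoted above applies.

\smallskip
\noindent$(ii)$. Let $(u_{n})$ be a Palais--Smale sequence with $\|u_{n}\|\to\infty$. We may assume that $v_{n}:=u_{n}/\|u_{n}\|\to v$ weakly and uniformly. Testing with $u_{n}^{-}$ gives $v\geq0$. Since \eqref{AT} holds,
\begin{equation*}
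(p-1)\mu B(u_{n})\leq(p+1)J_{\mu}(u_{n})-J_{\mu}'(u_{n})u_{n}+C(1+\|u_{n}\|_{\infty}^{2}).
\end{equation*}
If $v\equiv0$, this gives $B(v_{n})\to0$, against $\|v_{n}\|=1$. So $v\not\equiv0$. Dividing $J'_{\mu}(u_{n})$ by $\|u_{n}\|^{p}$, we find $av^{p}=0$ a.e. Therefore $\int a\,g(u_{n})v=0$, and $J_{\mu}'(u_{n})v/\|u_{n}\|\to0$ yields $\int v'^{2}=0$. Hence $v$ is a positive constant and $a\equiv0$, a contradiction. The Palais--Smale condition holds, and the mountain pass theorem concludes the proof.
\end{proof}

\subsection{A smooth weight and a convex nonlinearity}

\begin{proof}[Proof of Theorem~\ref{thC}]
All solutions below have initial data $u(0)=d>0$ and $u'(0)=0$, unless stated otherwise. All nonlinearities are extended by zero to the negative axis. We construct $a$ and $g$ so that $u'(T)>0$ for every $d$.

\smallskip
\noindent\textit{The first step.} Fix $x_{0}\in\oo{0}{T}$. Take a smooth function $B$ with $B=0$ on $[0,x_{0}]$, $B>0$ on $\oc{x_{0}}{T}$, $B''>0$ just to the right of $x_{0}$, and $B'(T)<0$. Let $a_{0}:=B''$, $g_{0}(s):=s^{2}$ and $\varepsilon_{0}:=|B'(T)|/(2T)$. For small $d$, uniformly for $\|a-a_{0}\|_{\infty}\leq\varepsilon_{0}$, the solution of $u''+au^{2}=0$ satisfies
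\begin{equation*}
u(x)=d-d^{2}\int_{0}^{x}(x-y)a(y)\,dy+O(d^{3}),\qquad u'(T)=-d^{2}\int_{0}^{T}a+O(d^{3})>0.
\end{equation*}
Fix $d_{0}$ so small that, for all such $a$ and all $d\leq d_{0}$, we have $0<u<2d_{0}$ and $u'(T)>0$. Put $\sigma_{n}:=2d_{0}+2n$ and $x_{n}:=2^{-n}x_{0}$. If $d_{0}$ is small enough, the following property holds for $n=0$, by concavity near $x_{0}$ and by the expansion elsewhere.
\begin{itemize}
\item[$(S_{n})$] \textit{The weight $a_{n}$ vanishes on $[0,x_{n}]$ and is positive on some interval $\oc{x_{n}}{x_{n}'}$. For $d\in[d_{0},\sigma_{n}]$, the solution of $u''+a_{n}g_{n}(u)=0$ exists on $[0,T]$, with $0<u<\sigma_{n}$ on $\oc{x_{n}}{T}$ and $u'(T)>0$.}
\end{itemize}

\smallskip
\noindent\textit{The inductive step.} Assume $(S_{n})$. For small $\eta>0$, the conclusions of $(S_{n})$ hold for all solutions whose state at $x_{n}$ lies in
\begin{equation*}
\mathcal{K}:=\bigl([d_{0},\sigma_{n}]\times\{0\}\bigr)\cup\bigl(\{\sigma_{n}\}\times[-2\eta,0]\bigr).
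\end{equation*}
This follows from concavity on $[x_{n},x_{n}']$ and from continuous dependence. Fix such an $\eta$. Choose a smooth function $\phi$ on $[0,x_{n}]$ with $\phi=1$ on $[0,x_{n+1}]$, $\phi'<0$ on $\oc{x_{n+1}}{x_{n}}$, $\phi''<0$ just to the right of $x_{n+1}$, and $\phi(x)=\eta(x_{n}-x)$ near $x_{n}$. Let $\omega:=-\phi''/\phi$, extended by zero. Let $\Gamma$ be smooth and convex, with $\Gamma(s)=0$ for $s\leq0$ and $|\Gamma(s)-s^{+}|\leq1$. For a large number $M$ we set
\begin{equation*}
a_{n+1}:=a_{n}+\omega/M,\qquad g_{n+1}(s):=g_{n}(s)+\Gamma\bigl(M(s-\sigma_{n})\bigr).
\end{equation*}

Let $u$ solve the new equation, with $d\in[d_{0},\sigma_{n+1}]$. On $[0,x_{n}]$, as long as $u$ is bounded, $w:=u-\sigma_{n}$ satisfies $w''+\omega w^{+}=O(1/M)$. The solutions of the limit equation are $d-\sigma_{n}$ for $d\leq\sigma_{n}$, and $(d-\sigma_{n})\phi$ for $d\geq\sigma_{n}$. By Gronwall's inequality, $w$ is within $O(1/M)$ of them in $\mathcal{C}^{1}([0,x_{n}])$, uniformly in $d$. So the state of $u$ at $x_{n}$ is within $O(1/M)$ of $\mathcal{K}$.

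On $[x_{n},x_{n}']$ the solution is concave. Hence $u\leq\sigma_{n}+O(1/M)$ there, and $g_{n+1}(u)$ is bounded independently of $M$. Take any sequence of such solutions with $M\to\infty$. A subsequence converges in $\mathcal{C}^{1}([x_{n},x_{n}'])$ to a function $\bar u$ with initial state in $\mathcal{K}$ and $\bar u''\leq-a_{n}g_{n}(\bar u)$. Thus $\bar u<\sigma_{n}$ on $\oc{x_{n}}{x_{n}'}$. Since $g_{n+1}=g_{n}$ below $\sigma_{n}$, the limit $\bar u$ solves the $n$-th equation. By the choice of $\eta$ and continuous dependence, the convergence extends to $[x_{n},T]$.

It follows that $(S_{n+1})$ holds for all large $M$. Here the inequality $u<\sigma_{n+1}$ comes from concavity just to the right of $x_{n+1}$, and from the convergence elsewhere.

\smallskip
\noindent\textit{Conclusion.} For $n\geq1$ and $d\in[d_{0},\sigma_{n}-1]$, the solutions in $(S_{n})$ stay strictly below $\sigma_{n}$. By compactness there is $\varepsilon_{n}>0$ such that these values of $d$ still give $u>0$ and $u'(T)>0$ whenever $\|a-a_{n}\|_{\infty}\leq\varepsilon_{n}$ and $g=g_{n}$ on $[0,\sigma_{n}]$. At each step we take $M$ so large that
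\begin{equation*}
\|a_{n+1}-a_{n}\|_{\mathcal{C}^{n}}\leq2^{-n-1}\min\{\varepsilon_{0},\ldots,\varepsilon_{n}\}.
\end{equation*}
Then $a:=\lim a_{n}$ is smooth and satisfies $(a_{*})$. The function $g:=\lim g_{n}$ is smooth on $\R^{+}$, equals $s^{2}$ near zero and satisfies $g''\geq2$. Finally, $u'(T)>0$ for every $d>0$.
\end{proof}

\subsection{Radially symmetric solutions}

Let $\Omega=\{x\in\R^{N}\colon R_{1}<|x|<R_{2}\}$, with $N\geq2$ and $R_{1}>0$. As in \cite[\S~4.1]{FZ}, the change of variable $t=\int_{R_{1}}^{r}\xi^{1-N}d\xi$ turns the radial solutions of $-\Delta u=\mathcal{Q}(|x|)g(u)$ into the solutions of $(\mathscr{P})$ with $a(t)=r^{2(N-1)}\mathcal{Q}(r)$. The integrals $\int_{\Omega}\mathcal{Q}(|x|)\,dx$ and $\int_{0}^{T}a$ have the same sign. Theorem~\ref{thA} thus has the following consequence, in which $p$ may be as close to $1$ as we wish.

\begin{corollary}
Let $g$ be as in Theorem~\ref{thA}. There is a continuous sign-changing radial weight $\mathcal{Q}$, with negative integral over $\Omega$, such that the Neumann problem for $-\Delta u=\mathcal{Q}(|x|)g(u)$ in $\Omega$ has no nontrivial radial solution. The same holds, with another weight, for the Dirichlet problem.
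\end{corollary}

\section{Final remarks}\label{section5}

Our counterexamples use the fact that a separated boundary condition selects a curve of initial data. They do not cover the periodic problem, where a two-dimensional set of data has to be controlled. For the same reason they do not exclude nonradial solutions in dimension $N\geq2$. We do not know whether Corollary~\ref{cor1} holds in these two settings.

We also leave open whether the features of Theorems~\ref{thA} and~\ref{thC} can be combined, that is, whether there is a counterexample with a smooth weight and $g(s)/s^{p}\to1$.

\section{Appendix}

We return to the notation of Section~\ref{approach}.

\begin{proof}[Proof of Lemma~\ref{osc}]
On an interval where $\Omega_{l}\neq0$, an integration by parts gives
\begin{equation}\label{ibp}
\Bigl|\int Be_{l}\Bigr|\leq2\max\frac{|B|}{|\Omega_{l}|}+\int\Bigl(\frac{|\dot B|}{|\Omega_{l}|}+\frac{|B|\,|\dot\Omega_{l}|}{\Omega_{l}^{2}}\Bigr).
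\end{equation}
Let $l\neq\pm(2,-1)$. By \eqref{freq} there are three cases.
\begin{itemize}
\item If $l_{2}=0$, then $|\Omega_{l}|\geq ck\rho\geq cK$ and $\dot\Omega_{l}\lesssim k\rho$.
\item If $l$ is a multiple of $m^{*}$, then $|\Omega_{l}|\geq ckh$ and $\dot\Omega_{l}\lesssim k$.
\item Otherwise $|\Omega_{l}|\geq kb$ and $\dot\Omega_{l}\lesssim k$.
\end{itemize}
In each case $|\Omega_{l}|\geq cKh$ and $\dot\Omega_{l}\lesssim|\Omega_{l}|/h$. So \eqref{ibp} is $\lesssim1/(Kh)$, which is $o(K^{-1/2})$ because $h\geq K^{-1/2+\delta}$.

Now let $l=\pm(2,-1)$. Then
\begin{equation*}
\Omega_{l}=\pm kb\,(1-e^{\chi}),\qquad\chi:=\log\bigl(2\rho\,(w-v/b)\bigr),
\end{equation*}
and $\dot\Omega_{l}\lesssim k$. Put $h_{1}:=(\log K)^{-3/4}$, and recall that $\sigma\sim\log\log K$.

For $h\leq h_{1}$ we have $S-\sigma=o(1)$, and therefore
\begin{equation*}
0\leq-\log\rho\leq(1+e^{S})S|y|\leq C\sigma(\log K)h_{1}^{2}=o(1).
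\end{equation*}
Thus $e^{\chi}=2+o(1)$ and $|\Omega_{l}|\geq ck$. This range is treated as above.

For $h\geq h_{1}$, since $L\geq\beta\sigma e^{\sigma}/2$, we have
\begin{equation*}
k\geq K_{1}:=K\exp\bigl((\log K)^{1/4}\bigr).
\end{equation*}
By \eqref{eqw} and \eqref{P}, $|\dot v|\leq C\sigma^{p-q}$. Since $\sigma\leq u\leq S$ and $w\leq1$, we obtain
\begin{equation*}
\dot\chi\geq(1+e^{u})S(v-bw)+(1+e^{S})Sb-C\sigma^{p-q}\geq e^{\sigma}v-C\sigma^{p-q}\geq1,
\end{equation*}
because $e^{\sigma}v\geq c(\log K)^{1/4}$. Hence the set where $|\chi|\leq K_{1}^{-1/2}$ is an interval of length at most $2K_{1}^{-1/2}$, and its contribution is $\lesssim K_{1}^{-1/2}$. On the remaining intervals (at most two) we have $|\Omega_{l}|\geq ck\min\{1,|\chi|\}$, and \eqref{ibp} is
\begin{equation*}
\lesssim K_{1}^{-1/2}+K_{1}^{-1}\int\frac{dt}{\min\{1,\chi^{2}\}}\lesssim K_{1}^{-1/2}.
\end{equation*}
Since $(\log K)^{C}K_{1}^{-1/2}=o(K^{-1/2})$ for every $C$, the proof is complete.
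\end{proof}

\end{document}
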